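\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\h}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\x}{\underline{x}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp moment theorems for operator polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cimpri\v c and Zalar extended Haviland's theorem to completely positive maps on operator polynomials, and Schm\"udgen's theorem to matrix polynomials. We sharpen both results. In the first, we replace complete positivity by a necessary and sufficient condition. In the second, we show that products of at most $\max\{2,d-1\}$ constraints suffice in $d$ variables, whatever the number, size and degree of the constraints. The optimal number of factors is identified with a combinatorial constant, which exceeds $d/2$ and equals $1,2,2,3,4$ for $d=1,\dots,5$. The theorem extends to operator constraints under a boundedness condition which characterizes the archimedean property. Compactness alone does not suffice for the operator moment problem, even for one quadratic constraint. This answers a question of Cimpri\v c and Zalar.
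\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of $\RR[\x]=\RR[x_1,\dots,x_d]$, let $K_S\subseteq\RR^d$ be the set on which all elements of $S$ are nonnegative. By Haviland's theorem, a linear functional on $\RR[\x]$ comes from a positive measure on $K_S$ if and only if it is nonnegative on all polynomials that are nonnegative on $K_S$. If $S=\{g_1,\dots,g_k\}$ and $K_S$ is compact, Schm\"udgen's theorem \cite{Sch} reduces the test to the polynomials
$$g^wp^2,\qquad g^w:=g_1^{w_1}\cdots g_k^{w_k},\quad w\in\{0,1\}^k,\quad p\in\RR[\x].$$

Let $\h$ and $\kk$ be nonzero real Hilbert spaces. Write $B(\h)_h$ for the bounded self-adjoint operators on $\h$, and $S_n$ for symmetric $n\times n$ matrices. Cimpri\v c and Zalar proved the following two results; the terminology is recalled in Sections \ref{sechav} and \ref{secsch}.

\begin{theorem}[{\cite[Theorem 4]{CZ}}]\label{czhav}
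Let $X\subseteq\RR^d$ be closed and let $L\colon\RR[\x]\otimes B(\h)_h\to B(\kk)_h$ be linear. Suppose that $(L\otimes\Id)(P)\succeq0$ for every $n$ and every $P\in\RR[\x]\otimes B(\h)_h\otimes S_n(\RR)$ which is positive semidefinite on $X$. Then $L$ has a representing measure on $X$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6]{CZ}}]\label{czsch}
Let $\G\subseteq S_n(\RR[\x])$ be finite, with compact positivity set $K_\G$. Then the preordering $\T_\G$ is archimedean and contains every matrix polynomial which is positive definite on $K_\G$. Every linear map $L\colon S_n(\RR[\x])\to B(\kk)_h$ with $L(\T_\G)\succeq0$ has a unique representing measure on $K_\G$.
\end{theorem}

These results leave three gaps. The hypothesis of Theorem \ref{czhav} is not necessary. Theorem \ref{czsch} uses products of arbitrarily many constraints. Finally, it is asked in \cite[Section 5]{CZ} whether the last assertion of Theorem \ref{czsch} holds for operator polynomials. Our purpose is to deal with all three.

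The closest earlier work on the number of products is that of Jacobi and Prestel \cite{JP}. They showed that about half of the $2^k$ products suffice in the scalar case, and that for $d\ge2$ products cannot be omitted altogether. For $d=1$ no products are needed, even for matrix constraints \cite{KS}; see \cite{JZ} for recent univariate certificates with operator coefficients and scalar constraints. Products can also be avoided by adding a ball constraint \cite{Put}, but we keep the given constraints. We know of no earlier bound on the number of factors in terms of $d\ge2$ alone, even in the scalar case. As for Haviland's theorem, Langer \cite{Lan} has extended it to real-valued functionals on polynomials with coefficients in a directed preordered vector space.

In Section \ref{secspan} we define a constant $r(d)$ and show that
$$r(1),\dots,r(5)=1,2,2,3,4,\qquad d/2<r(d)\le d-1\quad(d\ge3).$$
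In Section \ref{sechav} we turn Theorem \ref{czhav} into an equivalence, see Theorem \ref{hav}. Section \ref{secsch} contains the main result, Theorem \ref{main}: products of at most $r(d)$ constraints suffice in Theorem \ref{czsch}, and the same holds for a class of operator constraints. For $k$ scalar constraints and fixed $d$ this leaves $O(k^{r(d)})$ products instead of exponentially many. In Section \ref{secex} we show that $r(d)$ is optimal for every $d$ and that the question from \cite{CZ} has a negative answer, see Theorems \ref{optimal} and \ref{counter}. We do not have a closed formula for $r(d)$.

\section{Spanning sets}\label{secspan}

Let $U$ be a nonempty finite affine space over $\FF$ and let $W$ be a set. We say that $W$ is \emph{$0$-spanning in $U$} if the affine hull of $W\cap U$ is $U$. We say that $W$ is \emph{$(j+1)$-spanning in $U$} if every affine function $U\to\FF$ has a nonempty fibre in which $W$ is $j$-spanning.

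Thus $W$ is $j$-spanning if any $j$ successive questions about values of affine functions can be answered so that $W$ spans the set of points consistent with the answers. Since constant functions are allowed, a $(j+1)$-spanning set is $j$-spanning. Supersets of $j$-spanning sets are $j$-spanning. If $U\subseteq\FF^k$, it is enough to consider restrictions of linear functions on $\FF^k$.

Let $e_1,\dots,e_k$ be the standard basis of $\FF^k$, and let $W_r^k$ be the set of vectors with at most $r$ nonzero coordinates. Define
$$r(d):=\min\{r\ge1\mid W_r^k\text{ is $(d-1)$-spanning in $\FF^k$ for every }k\}.$$
Write $\beta(r)$ for the number of ones in the binary expansion of $r$.

\begin{proposition}\label{comb}
We have $r(1)=1$ and
\begin{enumerate}
\item $r(d+1)\le r(d)+1$,
\item $r(3)\le2$,
\item $2r(d)-\beta(r(d))\ge d$.
\end{enumerate}
\end{proposition}

Since $2r-\beta(r)=1,3,4$ for $r=1,2,3$, this gives the values and bounds stated in the introduction. The proof of (3) uses the majority algorithm from \cite{SW}.

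\begin{proof}
The set $W_1^k$ is an affine basis, so $r(1)=1$.

(1) Suppose that all $W_r^k$ are $j$-spanning, and let $\lambda$ be linear on $\FF^k$. We claim that $W_{r+1}^k$ is $j$-spanning in $\ker\lambda$. This is clear if $\lambda=0$. Otherwise, say $\lambda(e_1)=1$. Deleting the first coordinate is an isomorphism $\ker\lambda\to\FF^{k-1}$, and the image of $W_{r+1}^k\cap\ker\lambda$ contains $W_r^{k-1}$.

(2) Given a first linear function $\lambda$, choose the fibre $\ker\lambda$. Let $\lambda'$ be the second one, and put $E_{ab}=\{e_i\mid\lambda(e_i)=a,\ \lambda'(e_i)=b\}$. The space $N=\ker\lambda\cap\ker\lambda'$ is spanned by $E_{00}$, the sets $E_{ab}+E_{ab}$, and $E_{01}+E_{10}+E_{11}$. If one of $E_{01},E_{10},E_{11}$ is empty, the last set is empty, so $W_2^k$ is $0$-spanning in $N$. Otherwise choose the fibre $\lambda=0$, $\lambda'=1$. It contains the subsets $E_{01}$, $E_{01}+E_{00}$ and $E_{10}+E_{11}$ of $W_2^k$. Each listed generator of $N$ is a difference of two of their elements, so $W_2^k$ is $0$-spanning in this fibre.

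(3) Let $k=2r+1$. We show that $W_r^k$ is not $(2r-\beta(r))$-spanning. Start with the partition of $\{1,\dots,k\}$ into singletons, all called active. As long as two active blocks have equal size, pick $i$ in one and $j$ in the other, ask for $w_i+w_j$, and merge the blocks. The new block is active if the answer is $0$ and inactive otherwise. Every $w$ consistent with the answers is constant on each active block and equals $1$ on exactly half of each inactive block.

All block sizes are powers of two, so there are always at least $\beta(k)$ blocks. Hence the process stops after at most $k-\beta(k)=2r-\beta(r)$ questions. Since $k$ is odd, an active block remains. The largest active block is larger than all other active blocks together; let $i$ belong to it. A consistent $w$ with $w_i=1$ has more than $k/2$ ones. So $w_i$ vanishes on all consistent elements of $W_r^k$. But $w_i$ is not constant on the consistent vectors, because these are invariant under adding $(1,\dots,1)$.
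\end{proof}

\section{Haviland's theorem}\label{sechav}

Let $X\subseteq\RR^d$ be closed. As in \cite[Section 2]{CZ}, a \emph{non-negative operator-valued measure} $m$ on $X$ assigns to each Borel set $\Delta\subseteq X$ a bounded linear map $m(\Delta)\colon B(\h)_h\to B(\kk)_h$, such that $\langle m(\cdot)(A)\xi,\xi\rangle$ is a positive measure for all $A\succeq0$ and $\xi\in\kk$. It is a \emph{representing measure} for $L$ if
$$\langle L(p\otimes A)\xi,\xi\rangle=\int_Xp\;d\langle m(\cdot)(A)\xi,\xi\rangle$$
for all such $A,\xi$ and all $p\in\RR[\x]$.

An element of $B(\h)_h\otimes S_n(\RR)$ is \emph{separable} if it is a finite sum of tensors $A\otimes B$ with $A,B\succeq0$. Theorem \ref{hav} says that the right test polynomials in Theorem \ref{czhav} are those with separable values.

\begin{theorem}\label{hav}
For a linear map $L\colon\RR[\x]\otimes B(\h)_h\to B(\kk)_h$ the following are equivalent:
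\begin{enumerate}
\item $L$ has a representing measure on $X$.
\item $(L\otimes\Id)(P)\succeq0$ for every $n$ and every $P\in\RR[\x]\otimes B(\h)_h\otimes S_n(\RR)$ such that $P(a)$ is separable for all $a\in X$.
\end{enumerate}
\end{theorem}

The idea is to move $\kk$ into the domain of $L$. What remains is an instance of the theorem in \cite{Lan}. We include its proof, which follows the classical one.

\begin{proof}
Let $V$ be the algebraic tensor product of $B(\h)_h$ with the space of self-adjoint finite rank operators on $\kk$. Let $C\subseteq V$ consist of the finite sums of tensors $A\otimes T$ with $A,T\succeq0$, so that $V=C-C$. Define a functional on $\RR[\x]\otimes V$ by $\Lambda(F\otimes T)=\tr(L(F)T)$. We claim that (2) is equivalent to
\begin{equation}\tag{$2'$}
\Lambda(Q)\ge0\quad\text{whenever }Q(X)\subseteq C.
\end{equation}
Indeed, for $\xi=(\xi_1,\dots,\xi_n)\in\kk^n$ let $R\colon\RR^n\to\kk$ send the $j$-th basis vector to $\xi_j$. Then
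$$\langle(L\otimes\Id)(P)\xi,\xi\rangle=\Lambda(RPR^*),$$
where $R$ acts on the last tensor factor. So $(2')$ implies (2). Conversely, given $Q$, choose an isometry $R$ whose range contains the ranges of the finite rank operators occurring in $Q$. Then $P=R^*QR$ has separable values on $X$ and $Q=RPR^*$.

Assume (1). The formula $\nu_{A\otimes T}(\Delta)=\tr(m(\Delta)(A)T)$ defines signed measures $\nu_c$ which depend linearly on $c\in V$ and are positive for $c\in C$. Let $Q(X)\subseteq C$, and write $Q=\sum_ip_i\otimes c_i$ with $c_i\in C$. For compact $Y\subseteq X$, the number $\sum_i\int_Yp_i\,d\nu_{c_i}$ is a limit of Riemann sums
$$\sum_j\sum_ip_i(a_j)\nu_{c_i}(\Delta_j)=\sum_j\nu_{Q(a_j)}(\Delta_j)\ge0.$$
Letting $Y$ increase to $X$ gives $\Lambda(Q)\ge0$.

Assume $(2')$. Let $E$ be the space of continuous functions of polynomial growth on $X$, and order $E\otimes V$ by the cone of $C$-valued functions. By $(2')$, $\Lambda$ defines a positive functional on the subspace of polynomial functions. This subspace is cofinal, since $f\otimes c\le p\otimes c$ if $f\le p$ and $c\in C$. By the M.~Riesz extension theorem, $\Lambda$ has a positive extension to $E\otimes V$.

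For $c\in C$ there is a unique Radon measure $\nu_c$ with $\Lambda(f\otimes c)=\int f\,d\nu_c$ for compactly supported $f\in E$. Choose an increasing sequence of compactly supported continuous functions $0\le\chi_j\le1$ with $\chi_j=1$ for $|\x|\le j$. For $0\le f\in E$ we have $0\le f-\chi_jf\le j^{-2}|\x|^2f$. By monotone convergence, the formula therefore holds for all $f\in E$. By uniqueness, $c\mapsto\nu_c$ extends linearly to $V$.

Write $\xi\xi^*=\langle\cdot,\xi\rangle\xi$. For $A\succeq0$, the quadratic form $\xi\mapsto\nu_{A\otimes\xi\xi^*}(\Delta)$ lies between $0$ and $\|A\|\langle L(1\otimes\Id)\xi,\xi\rangle$. Hence $\langle m(\Delta)(A)\xi,\xi\rangle:=\nu_{A\otimes\xi\xi^*}(\Delta)$ defines bounded linear maps $m(\Delta)$, and $m$ represents $L$.
\end{proof}

\begin{remark}
Condition (2) is strictly weaker than the hypothesis of Theorem \ref{czhav}. By \cite{Choi} there is a positive map $\Phi$ on $S_3(\RR)$ such that $b(y,z)=\langle\Phi(yy^T)z,z\rangle$ is not a sum of squares. For $a\in X$, the map $L(F)=\Phi(F(a))$ has a representing measure. If it satisfied the hypothesis of Theorem \ref{czhav}, then $A\otimes B\mapsto\tr(\Phi(A)B)$ would be positive on $S_3(\RR)\otimes S_3(\RR)\subseteq S_9(\RR)$. It would extend to a functional $\tr(\,\cdot\,Z)$ with $Z\succeq0$, and $b=\langle Z(y\otimes z),y\otimes z\rangle$ would be a sum of squares. On the other hand, the case $n=1$ of (2) does not imply (1), see \cite{Bis}.
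\end{remark}

\section{Schm\"udgen's theorem}\label{secsch}

A \emph{quadratic module} in $\RR[\x]\otimes B(\h)_h$ is a subset which contains $\Id$ and is closed under addition and under $F\mapsto A^*FA$ for $A\in\RR[\x]\otimes B(\h)$. It is \emph{archimedean} if for every $F$ it contains $N\Id\pm F$ for some $N$. It is a \emph{preordering} if its compression by a rank one projection is closed under multiplication. For a set $\G$, let $\M_\G$ and $\T_\G$ be the quadratic module and the preordering it generates, and let
$$K_\G=\{a\in\RR^d\mid G(a)\succeq0\text{ for all }G\in\G\}.$$
For a quadratic module $M\subseteq\RR[\x]$, let $M'$ be the set of finite sums of elements $pA^*A$ with $p\in M$. By $A\succ0$ we mean that $A$ is positive and invertible.

Put
$$S(\G)=\{\langle Gf,f\rangle\mid G\in\G,\ f\in\RR[\x]\otimes\h\}\subseteq\RR[\x].$$
For $1\le r\le\infty$, let $M_\G^r\subseteq\RR[\x]$ be the quadratic module generated by the finite products of at most $r$ elements of $S(\G)$, and let
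$$\T_\G^r:=\M_\G+(M_\G^r)'.$$
Then $K_{M_\G^r}=K_\G$, and for every unit vector $u\in\h$,
\begin{equation}\label{compress}
\{\langle Fu,u\rangle\mid F\in\T_\G^r\}=M_\G^r.
\end{equation}
Hence $\T_\G^\infty$ is a preordering, and it contains $\T_\G$. In the other direction, $\T_\G$ contains $p\,uu^*$ for all $p\in M_\G^\infty$ and all $u$. So $\T_\G=\T_\G^\infty$ if $\dim\h<\infty$. For infinite-dimensional $\h$ see Remark \ref{singular}.

We call $\G$ \emph{finitely bounded} if $K_S$ is compact for some finite $S\subseteq S(\G)$. Theorem \ref{main} contains Theorem \ref{czsch}, with $\T_\G$ replaced by its subset $\T_\G^{r(d)}$.

\begin{theorem}\label{main}
Let $r\ge r(d)$, for instance $r=\max\{2,d-1\}$. Suppose that $\G\subseteq\RR[\x]\otimes B(\h)_h$ is finitely bounded. This holds, in particular, if $\G$ is finite, $\dim\h<\infty$ and $K_\G$ is compact. Then:
\begin{enumerate}
\item The quadratic modules $M_\G^r$ and $\T_\G^r$ are archimedean.
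\item Every $F\in\RR[\x]\otimes B(\h)_h$ with $F\succ0$ on $K_\G$ belongs to $\T_\G^r$.
\item Every linear map $L\colon\RR[\x]\otimes B(\h)_h\to B(\kk)_h$ with $L(\T_\G^r)\succeq0$ has a unique representing measure on $K_\G$.
\end{enumerate}
Conversely, if $\T_\G^\infty$ is archimedean, then $\G$ is finitely bounded.
\end{theorem}

We pass from scalars to operators by two known results. The first is \cite[Proposition 5 and Theorem 5]{CZ}, which builds on \cite{SH,Cim1}. The second comes from \cite[Proposition 5]{Cim2}.

\begin{proposition}\label{known}
\begin{enumerate}
\item Let $M\subseteq\RR[\x]$ be an archimedean quadratic module. Then $M'$ contains every operator polynomial $F$ with $F\succ0$ on $K_M$, and every linear map $L$ with $L(M')\succeq0$ has a unique representing measure on $K_M$.
\item If $\G$ is finite and $\dim\h<\infty$, there is a finite set $S_0\subseteq\RR[\x]$ with $S_0\cdot\Id\subseteq\M_\G$ and $K_{S_0}=K_\G$.
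\end{enumerate}
\end{proposition}

We also need some valuation theory, see \cite{EP,PD}. A \emph{form} over a field $E$ is a finite family $\langle a_i\rangle$ in $E^\times/E^{\times2}$. It is \emph{weakly isotropic} if $\sum_{i,j}a_iy_{ij}^2=0$ for finitely many $y_{ij}\in E$, not all zero. Let $v$ be a valuation of $E$ with value group $\Gamma$ and residue field $\bar E$. It is \emph{real} if $\bar E$ can be ordered. An ordering of $E$ is \emph{compatible} with $v$ if the valuation ring is convex.

Group the $a_i$ according to the class of $v(a_i)$ in $\Gamma/2\Gamma$. In each group, divide by a common element and by squares to obtain units, and take residues. This gives the \emph{residue forms}. We use three standard facts.
\begin{itemize}
\item[(V1)] A weakly isotropic form has a weakly isotropic residue form. (Consider the terms of least value in a relation.)
\item[(V2)] (Baer--Krull) Every ordering of $\bar E$ is induced by a compatible ordering of $E$. Multiplying the signs of a compatible ordering by $(-1)^{\chi\circ v}$, where $\chi\colon\Gamma\to\FF$ is a homomorphism, gives another compatible ordering.
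\item[(V3)] (Abhyankar) Let $E\supseteq\RR$ have finite transcendence degree and let $v$ be real. Then $v$ is trivial on $\RR$, and the rational rank $\rho$ of $\Gamma$ satisfies
$$\dim_{\FF}\Gamma/2\Gamma\le\rho\le\operatorname{trdeg}_\RR E-\operatorname{trdeg}_\RR\bar E.$$
\end{itemize}

Part (1) of the next proposition is the local--global principle of Br\"ocker and Prestel \cite{Bro,Pre}. Part (2) is the criterion of Jacobi and Prestel \cite{JP}, see also \cite[Chapter 6]{PD}. Both are often stated with weak isotropy over henselizations or completions, which follows from the hypotheses below by Hensel's lemma.

\begin{proposition}\label{lg}
\begin{enumerate}
\item A form over a formally real field is weakly isotropic if it is indefinite at every ordering and has a weakly isotropic residue form for every nontrivial real valuation.
\item Let $S\subseteq\RR[\x]$ be finite, with $1\in S$ and $K_S$ compact. Suppose that the following holds for every prime ideal $\mathfrak p$ and every real valuation $v$ of the fraction field of $\RR[\x]/\mathfrak p$ with $\min_iv(x_i)<0$: the form $\langle h\rangle_{h\in S\setminus\mathfrak p}$ has a weakly isotropic residue form. Then $S$ generates an archimedean quadratic module.
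\end{enumerate}
\end{proposition}

The main step is the following lemma. It treats the parities of a valuation as questions in the sense of Section \ref{secspan}. Each question uses up one degree of transcendence, and the last one need not be answered.

\begin{lemma}\label{key}
Let $E\supseteq\RR$ be a formally real field of finite transcendence degree $n\ge1$. Let $W$ be $(n-1)$-spanning in $U$, let $\varphi\colon U\to E^\times/E^{\times2}$ be affine, and put $q=\langle\varphi(w)\rangle_{w\in W\cap U}$. For an ordering $P$ of $E$, write the sign of $\varphi(w)$ as $(-1)^{s_P(w)}$, so that $s_P\colon U\to\FF$ is affine.
\begin{enumerate}
\item Let $v$ be a nontrivial real valuation. If $s_P$ is nonconstant for every $P$ compatible with $v$, then $q$ has a weakly isotropic residue form.
\item If $s_P$ is nonconstant for every $P$, then $q$ is weakly isotropic.
\end{enumerate}
\end{lemma}

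\begin{proof}
We use induction on $n$. Since $W\cap U$ spans $U$, the form $q$ is indefinite at $P$ whenever $s_P$ is nonconstant. So for each $n$, (2) follows from (1) and Proposition \ref{lg}(1).

To prove (1), let $\bar n$ be the transcendence degree of $\bar E$ and let $\rho$ be as in (V3). Then $1\le\rho\le n-\bar n$. Choose $\chi_1,\dots,\chi_\rho$ spanning $\operatorname{Hom}(\Gamma,\FF)$, and put $\lambda_i=\chi_i\circ v\circ\varphi$. We claim:
\begin{itemize}
\item[$(*)$] If $P$ is compatible with $v$, and $U'\ne\emptyset$ is obtained from $U$ by prescribing the values of some of the $\lambda_i$, then $s_P$ is nonconstant on $U'$.
\end{itemize}
Otherwise $s_P+\sum_ic_i\lambda_i$ would be constant on $U$ for some $c_i\in\FF$. By (V2), this function is $s_{P'}$ for a compatible ordering $P'$, contrary to the hypothesis.

Suppose that $\bar n=0$, which is always the case if $n=1$. Then $\bar E=\RR$. Since $\rho-1\le n-1$, we can prescribe $\lambda_1,\dots,\lambda_{\rho-1}$ so that $W$ is $0$-spanning in the resulting space $U'$. Fix a compatible ordering $P$. If no residue form of $q$ is weakly isotropic, then all of them are definite. So $s_P$ is constant on each of the two sets $W\cap U'\cap\{\lambda_\rho=c\}$, $c\in\FF$. Therefore one of $s_P$ and $s_P+\lambda_\rho$ is constant on $W\cap U'$, and hence on $U'$. By (V2), this contradicts $(*)$.

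Suppose that $\bar n\ge1$. Since $n-1-\rho\ge\bar n-1$, we can prescribe all of $\lambda_1,\dots,\lambda_\rho$ so that $W$ is $(\bar n-1)$-spanning in the resulting space $U'$. Fix $w_0\in U'$. For $w\in U'$ the class $\varphi(w)/\varphi(w_0)$ is represented by a unit. Taking residues gives an affine map $\bar\varphi\colon U'\to\bar E^\times/\bar E^{\times2}$, and $\langle\bar\varphi(w)\rangle_{w\in W\cap U'}$ is a residue form of $q$. By (V2) and $(*)$, the sign of $\bar\varphi$ is nonconstant at every ordering of $\bar E$. As $\bar n<n$, part (2) for $\bar E$ shows that this residue form is weakly isotropic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\G$ be finite, $\dim\h<\infty$ and $K_\G$ compact. Take $S_0$ from Proposition \ref{known}(2). Compressing to a unit vector, we write each element of $S_0$ as a sum of squares and elements of $S(\G)$. The finitely many elements of $S(\G)$ that occur define a closed subset of $K_{S_0}$. So $\G$ is finitely bounded.

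Now let $S=\{g_1,\dots,g_k\}\subseteq S(\G)$ with $K_S$ compact. We apply Proposition \ref{lg}(2) to $\{g^w\mid w\in W_r^k\}$, which also defines $K_S$. Let $\mathfrak p$ and $v$ be as in that proposition. The fraction field $E$ is formally real, and its transcendence degree $n$ satisfies $1\le n\le d$. Number the $g_j$ so that exactly $g_1,\dots,g_l$ lie outside $\mathfrak p$, and put $\varphi(w)=g^w$ for $w\in\FF^l$. The set $W_r^l$ is $(n-1)$-spanning in $\FF^l$ because $r\ge r(d)$.

Let $P$ be compatible with $v$. Then some $x_i^2$ exceeds every real number in the ordering $P$. Since $K_S$ is bounded, Tarski's transfer principle shows that some $g_j$ is negative at $P$. As $\varphi(0)=1$, the function $s_P$ is nonconstant. Lemma \ref{key}(1) gives the required residue form. Hence $M_\G^r$ is archimedean.

We have $(M_\G^r)'\subseteq\T_\G^r$, and $K_{M_\G^r}=K_\G$ is compact. So (2) and (3) follow from Proposition \ref{known}(1), and (2) implies that $\T_\G^r$ is archimedean.

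Conversely, let $\T_\G^\infty$ be archimedean. By \eqref{compress}, $N-|\x|^2\in M_\G^\infty$ for some $N$. A representation of this polynomial involves finitely many elements of $S(\G)$, and these define a compact set.
\end{proof}

Finitely many matrix constraints can be combined into one by a direct sum. The result then takes the following explicit form, in which $G^{\otimes j}$ is the Kronecker power and $G^{\otimes0}=1$. In two or three variables only $1$, $G$ and $G\otimes G$ occur.

\begin{corollary}
Let $G\in S_n(\RR[\x])$ have a compact positivity set $K$. A functional $\tau$ on $\RR[\x]$ has a representing measure on $K$ if and only if
$$\tau(f^TG^{\otimes j}f)\ge0\qquad\text{for all }0\le j\le r(d)\text{ and }f\in\RR[\x]^{n^j}.$$
\end{corollary}

\begin{proof}
The condition is necessary because $G^{\otimes j}\succeq0$ on $K$. For $f=p\,f_1\otimes\dots\otimes f_j$ we have $f^TG^{\otimes j}f=p^2\prod_if_i^TGf_i$. So the condition makes $\tau$ nonnegative on the archimedean module $M_{\{G\}}^{r(d)}$, and Proposition \ref{known}(1) applies.
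\end{proof}

\begin{remark}\label{singular}
For $\dim\h=\infty$ one must use $\T_\G^r$ rather than $\T_\G$ in Theorem \ref{main}. The sum of $\M_\G$ and the self-adjoint polynomials with finite rank coefficients is a preordering, so it contains $\T_\G$. Let $G=\diag(1-x^2,1,1,\dots)$ with respect to an orthonormal basis $(u_j)$. Put $L(F)=\lim_j\langle F(2)u_j,u_j\rangle$, with the limit along a free ultrafilter. Then $L$ vanishes on polynomials with finite rank coefficients, and $L(A^*GA)=L(A^*A)\ge0$. So $L(\T_{\{G\}})\ge0$, but $L$ has no representing measure on $K_{\{G\}}=[-1,1]$.

This already answers the question of \cite{CZ} in its literal form, but only because $L$ does not see the products in $\T_{\{G\}}$. Theorem \ref{counter} below shows that the answer remains negative for the larger cone $\T_{\{G\}}^\infty$ and for weakly continuous functionals.
\end{remark}

\section{Two examples}\label{secex}

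Both examples construct a functional one degree at a time, taking the new moments very large. This is a familiar device, compare \cite{Bis}. The hypothesis on leading forms below is the one used to prove stability of quadratic modules, compare \cite{PS}.

Let $\Pi$ be a finite set of nonzero polynomials with $1\in\Pi$. Call a functional $\tau$ on $\RR[\x]_{\le n}$ \emph{$\Pi$-definite} if $\tau(pf^2)>0$ whenever $p\in\Pi$, $f\ne0$ and $\deg pf^2\le n$. Write $\tilde p$ for the homogeneous part of $p$ of highest degree.

\begin{lemma}\label{extend}
Suppose that $\langle\tilde p\rangle_{p\in\Pi}$ is not weakly isotropic over $\RR(\x)$. Then every $\Pi$-definite functional on $\RR[\x]_{\le n}$ has a $\Pi$-definite extension to $\RR[\x]_{\le n+1}$. If $n=1$, the value of the extension at $|\x|^2$ can be made arbitrarily large.
\end{lemma}

\begin{proof}
Consider the polynomials $\tilde pf^2$ of degree $n+1$, where $p\in\Pi$ and $f$ is homogeneous with coefficient norm one. They form a compact set, and by hypothesis its convex hull does not contain $0$. So some functional $\psi$ on the homogeneous polynomials of degree $n+1$ is positive on this set. Extend $\tau$ by $\tau_t=\tau\oplus t\psi$.

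New conditions arise only for those $p$ with $n+1-\deg p=2m\ge0$. Split $\RR[\x]_{\le m}$ into $\RR[\x]_{\le m-1}$ and the homogeneous polynomials of degree $m$. The quadratic form $f\mapsto\tau_t(pf^2)$ then has the matrix
$$\begin{pmatrix}A&B\\B^T&C+tD\end{pmatrix},$$
where $A,B,C,D$ do not depend on $t$, and $A$ and $D$ are positive definite. This matrix is positive definite for all large $t$. If $n=1$, then $\psi(|\x|^2)>0$, which gives the last claim.
\end{proof}

\subsection{Construction of constraints which need $r(d)$ factors}

Theorem \ref{optimal} shows that each of the assertions (1)--(3) of Theorem \ref{main} fails for $r<r(d)$, already for $\h=\RR$. The first examples of non-archimedean modules with $r=1$ are due to Jacobi and Prestel \cite{JP}.

\begin{theorem}\label{optimal}
Let $1\le r<r(d)$. There are a finite set $\G\subseteq\RR[\x]$ and a functional $\tau$ on $\RR[\x]$ such that $K_\G$ is a neighbourhood of $0$ contained in the closed unit ball, $\tau(M_\G^r)\ge0$, and $\tau(2-|\x|^2)<0$.
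\end{theorem}

\begin{proof}
Put $n=d-1\ge1$, and choose $k$ such that $W=W_r^k$ is not $n$-spanning. We write $\mu\prec\nu$ if the binary word $\mu$ is a proper prefix of $\nu$.

\emph{Step 1: a tree of linear functions.} Unwinding the definition gives linear functions $\lambda_\mu$ on $\FF^k$, one for each word of length less than $n$, with the following property. Put $U_\emptyset=\FF^k$ and $U_{\mu c}=U_\mu\cap\{\lambda_\mu=c\}$. Then for each word $\nu$ of length $n$, either $W\cap U_\nu$ is empty, or some linear function $\sigma_\nu$ is constant on $W\cap U_\nu$ but not on $U_\nu$.

Now add one more coordinate, on which none of these functions depends, and take it as $\sigma_\nu$ in the first case. Deleting this coordinate maps $W_r^{k+1}$ into $W_r^k$. So, after renaming $k+1$ as $k$, we have for every $\nu$ of length $n$:
\begin{itemize}
\item[(a)] $\sigma_\nu$ is constant on $W\cap U_\nu$;
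\item[(b)] $\sigma_\nu$ is not in the span of the $\lambda_\mu$ with $\mu\prec\nu$.
\end{itemize}

\emph{Step 2: polynomials which are never all positive.} We use variables $s,t_0,\dots,t_{n-1}$. Let $I_\mu=(a_\mu,b_\mu)$ be the open dyadic subinterval of $(0,1)$ given by the word $\mu$, and let $\delta_\mu=(s-a_\mu)(b_\mu-s)$. Put
$$q_\emptyset=t_0,\qquad q_\mu=t_j^2-\delta_\mu\quad\text{if $\mu$ has length $j$, }1\le j<n.$$
For $1\le i\le k$ choose $u_i\in\RR[s]$ which has sign $(-1)^{\sigma_\nu(e_i)}$ on $I_\nu$ for each $\nu$ of length $n$, and has no real zeros outside $(0,1)$. With exponents in $\{0,1\}$, put
$$h_i=u_i\prod_\mu q_\mu^{\lambda_\mu(e_i)}.$$

Suppose that all $h_i$ are positive at some point. By continuity we may assume that $s$ is not an endpoint of any $I_\nu$. Let $I_\nu$ be the interval of level $n$ which contains $s$, or the nearest one if $s\notin[0,1]$. Then $q_\mu<0$ is possible only for $\mu\prec\nu$. Comparing signs gives $\sigma_\nu=\sum_{q_\mu<0}\lambda_\mu$, which contradicts (b).

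\emph{Step 3: the form $\langle h^w\rangle_{w\in W}$ is not weakly isotropic over $\RR(s,t_0,\dots,t_{n-1})$.} Modulo squares, $h^w=u^w\prod_\mu q_\mu^{\lambda_\mu(w)}$. Suppose that the form is weakly isotropic. We eliminate $t_0,\dots,t_{n-1}$ in turn.

The residue forms for the $t_0$-adic valuation are indexed by $W\cap U_0$ and $W\cap U_1$, and arise by deleting the factor $q_\emptyset$. By (V1), one of them is weakly isotropic.

Suppose that we have reached a weakly isotropic form indexed by $W\cap U_\mu$, where $\mu$ has length $j$ and $1\le j<n$. Adjoin $\sqrt{\delta_\mu}$ to the field, and take the order of vanishing at $t_j=\sqrt{\delta_\mu}$ as the valuation. Then $q_\mu$ has value one and all other factors are units. So the residue forms are indexed by $W\cap U_{\mu0}$ and $W\cap U_{\mu1}$. They arise by deleting $q_\mu$ and replacing $q_{\mu'}$ by $\delta_\mu-\delta_{\mu'}$ for the other words $\mu'$ of length $j$. Again one of them is weakly isotropic.

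We end with a word $\nu$ of length $n$ and a weakly isotropic form over
$$E=\RR(s)\bigl(\sqrt{\delta_\mu}:\emptyset\ne\mu\prec\nu\bigr).$$
Its entries are the $u^w$ with $w\in W\cap U_\nu$, multiplied by some of the differences $\delta_\mu-\delta_{\mu'}$ above. These differences, and the $\delta_\mu$ with $\mu\prec\nu$, are positive on $I_\nu$. By (a), all these $u^w$ have the same sign on $I_\nu$. Hence an ordering of $\RR(s)$ which places $s$ infinitely close to a point of $I_\nu$ extends to $E$ and makes the form definite. This is a contradiction.

\emph{Step 4: the constraints.} Substitute $t_0=x_1$, $s=x_2/x_1$, and $t_j=x_{j+2}/x_1$ for $j\ge1$. This identifies $\RR(s,t_0,\dots,t_{n-1})$ with $\RR(\x)$. For large $N$, each $H_i=x_1^{2N}h_i$ is a homogeneous polynomial of degree greater than two. Let $\G$ consist of the polynomials
$$g_i=H_i+1-|\x|^2,\qquad 1\le i\le k.$$
By Step 2 and continuity, at every point of $\RR^d$ some $H_i$ is nonpositive. So $K_\G$ lies in the closed unit ball. It is a neighbourhood of $0$ since $g_i(0)=1$.

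The module $M_\G^r$ is generated by $\Pi=\{g^w\mid w\in W\}$. The leading form of $g^w$ is $H^w$, which equals $h^w$ modulo squares. By Step 3, Lemma \ref{extend} applies. Start from $\tau(1)=1$ and extend degree by degree, with $\tau(|\x|^2)>2$. This gives the required functional.
\end{proof}

\subsection{Construction of a compact preordering without the moment property}

The example in \cite[Section 5]{CZ} is a non-archimedean preordering with compact positivity set, but every functional which is nonnegative on it has a representing measure. Theorem \ref{counter} shows that this is not so in general. Recall that $\T_\G\subseteq\T_\G^\infty$.

\begin{theorem}\label{counter}
Let $K\subseteq\RR^d$ be any nonempty compact set. There are a polynomial $G\in\RR[\x]\otimes B(\ell^2)_h$ of degree two with compact diagonal coefficients, and a functional $L$ on $\RR[\x]\otimes B(\ell^2)_h$, such that:
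\begin{enumerate}
\item $K_{\{G\}}=K$ and $L(\T_{\{G\}}^\infty)\ge0$.
\item $L$ is continuous in each coefficient for the weak operator topology.
\item $L$ has no representing measure on $K$. If $d\ge2$, it has none on $\RR^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with a $\{1\}$-definite functional $\tau_0$ on some $\RR[\x]_{\le n}$ and a polynomial $p_0$ with $\tau_0(p_0)<0$. If $d=1$, take $n=2$ and $p_0=N-x^2$, where $N$ is so large that $p_0\ge0$ on $K$, and use Lemma \ref{extend}. If $d\ge2$, take $n=6$ and let $p_0$ be the Motzkin polynomial, which is nonnegative on $\RR^d$ but not a sum of squares. Separate it from the closed cone of sums of squares of degree at most $6$, and add a small multiple of a Gaussian integral to obtain $\tau_0$.

Write $g_{a,\varepsilon}=|\x-a|^2-\varepsilon^2$. Put $C_0=\emptyset$ and
$$C_j=\{a\in\RR^d\mid |a|\le j,\ \operatorname{dist}(a,K)\ge1/j\}\qquad(j\ge1).$$
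We construct finite sets $\emptyset=Z_0\subseteq Z_1\subseteq\cdots$ of polynomials $g_{a,\varepsilon}$, and successive extensions $\tau_j$ of $\tau_0$ to $\RR[\x]_{\le n+j}$, such that
\begin{itemize}
\item[(a)] $K\subseteq K_{Z_j}$ and $K_{Z_j}\cap C_j=\emptyset$;
\item[(b)] $\tau_j$ is $\Pi_j$-definite, where $\Pi_j$ is the set of products of distinct elements of $Z_j$, including $1$.
\end{itemize}

Suppose that $Z_j$ and $\tau_j$ are given. Consider the numbers
$$\tau_j(p\,g_{a_1,\varepsilon}\cdots g_{a_m,\varepsilon}f^2),$$
where $p\in\Pi_j$, $a_1,\dots,a_m\in C_{j+1}$, the polynomial $f$ has coefficient norm one, and $\deg p+2m+2\deg f\le n+j$. For $\varepsilon=0$ the argument is $p$ times a nonzero sum of squares, so these numbers are positive by (b). There are finitely many pairs $(p,m)$, and for each of them $(a_1,\dots,a_m,f)$ ranges over a compact set. Hence all these numbers are positive for a single $\varepsilon\in(0,1/(j+1))$.

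Cover $C_{j+1}$ by finitely many open balls of this radius with centres $a\in C_{j+1}$, and add the corresponding $g_{a,\varepsilon}$ to $Z_j$. The resulting set $Z_{j+1}$ satisfies (a), and $\tau_j$ is $\Pi_{j+1}$-definite. The leading forms of the elements of $\Pi_{j+1}$ are powers of $|\x|^2$. So Lemma \ref{extend} applies and gives $\tau_{j+1}$.

Let $Z=\bigcup_jZ_j=\{g_1,g_2,\dots\}$, and let $\tau$ be the common extension of the $\tau_j$. By (a), $K_Z=K$. By (b), $\tau$ is nonnegative on the preordering $T\subseteq\RR[\x]$ generated by $Z$. Choose $c_i>0$ such that the coefficients of $c_ig_i$ tend to zero, fix a unit vector $u\in\ell^2$, and put
$$G=\diag(c_1g_1,c_2g_2,\dots),\qquad L(F)=\tau(\langle Fu,u\rangle).$$
Then $K_{\{G\}}=K$, and (2) holds.

For $f=(f_i)\in\RR[\x]\otimes\ell^2$, the series $\langle Gf,f\rangle=\sum_ic_ig_if_i^2$ converges in a finite-dimensional space of polynomials. So every element of $M_{\{G\}}^\infty$ is a limit of elements of $T$ of bounded degree. Therefore $\tau(M_{\{G\}}^\infty)\ge0$, and (1) follows from \eqref{compress}. Finally, $L(p_0\Id)=\tau_0(p_0)<0$, which proves (3).
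\end{proof}

\begin{remark}
The degree in Theorem \ref{counter} is the least possible. Suppose that all elements of $\G$ have degree at most one and that $K_\G$ is compact and nonempty. Then $K_\G$ contains no ray. So in each direction, one of the affine functions $\langle Gu,u\rangle$ with $G\in\G$ and $u\in\h$ is strictly decreasing. By compactness of the unit sphere of $\RR^d$, finitely many of these functions serve for all directions, and they define a bounded polyhedron. Thus $\G$ is finitely bounded and Theorem \ref{main} applies.
\end{remark}

\end{document}
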